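\documentclass[10pt,final]{IEEEtran}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}
\usepackage{cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Bounding the Distance of Cyclic Codes\\ with Periodic Zeros by a Single Period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cyclic codes whose zeros follow a pattern of period $p$ over an interval of length $\mu$ are considered. If the pattern contains $\ell\geq2$ consecutive zeros, the minimum distance is shown to be at least $\frac{\mu}{p}(1+\frac{\ell-1}{\lambda})$, where $\lambda$ depends on one period only. In terms of linear complexity, this is optimal up to a factor of at most $p/\ell$. The rational-function bound of Zeh, Wachter-Zeh and Bezzateev is a special case of the general form of the result. For almost all patterns whose gaps lie among $N\leq p/2$ consecutive positions, the new bound has the optimal order $\mu/\log N$, while the rational-function, Roos and shift bounds are smaller by a factor $N^{1-o(1)}$. For prime $p$, the generic constant of the rational-function bound is shown to be optimal only if the gaps form an arithmetic progression.
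\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{ost} lower bounds on the minimum distance $d$ of a cyclic code look for a pattern in its defining set. The Bose--Chaudhuri--Hocquenghem (BCH) bound~\cite{Hoc,BC} needs one progression, the Hartmann--Tzeng (HT) bound~\cite{HT} needs a sum of two, and Roos~\cite{Roos} allows one of the two to have holes. The shift bound of van Lint and Wilson~\cite{vLW} searches for triangular submatrices of the syndrome matrix. Betti and Sala~\cite{BS}, Piva and Sala~\cite{PS}, and Qiu, Fang and Fu~\cite{QFF} constructed such submatrices for particular patterns.

Zeh, Wachter-Zeh and Bezzateev~\cite{ZWB} treated \emph{periodic} patterns. They cancel the missing zeros, which we call \emph{gaps}, with the coefficients of a rational function. If its denominator has degree $u$, a pattern of length $\mu$ gives $d\geq\mu/u$. The method was extended to non-zero-locator codes~\cite{ZB} and to cyclic product codes~\cite{ZWGB}. Generically, $u$ exceeds the number of gaps in a period.

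We show that the arrangement of the gaps can matter far more than their number. Let the gaps of one period form a set $B\subseteq\{0,\dots,N-1\}$, and let $\ell=p-N\geq2$. For lengths co-prime to $p$ we prove
\begin{equation}\label{eq:intro}
d\geq\frac{\mu}{p}\Big(1+\frac{\ell-1}{\lambda}\Big).
\end{equation}
Here $\lambda$ measures how long a sequence of small linear complexity can vanish outside the \emph{finite} set $B$. No bound on the linear complexity can have a larger slope than $1/\lambda$, so \eqref{eq:intro} is asymptotically optimal when $N=o(p)$. There are arbitrarily large sets with $\lambda=5$, and almost all sets have $\lambda=\Theta(\log N)$. The bound can be combined with a rational function, and then it contains the main theorem of~\cite{ZWB}.

It is natural to ask for the exact optimal constant of every pattern. We disprove the obvious guess that it equals $\lambda$ for large $p$, and we show that the factor $p/\ell$ cannot be avoided. For prime $p$, we determine the constant asymptotically for all patterns with $o(\log p)$ gaps, and we improve the generic constant for every pattern that is not a progression. The general case remains open.

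Section~\ref{sec:prelim} fixes the notation and recalls earlier bounds. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:classes} evaluates it for three classes of patterns and compares it with earlier bounds. Optimality is studied in Section~\ref{sec:opt}, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Cyclic Codes and Periodic Sequences}
Let $K$ be the algebraic closure of $\Fq$, let $\gcd(n,q)=1$ and let $\alpha\in K$ have order $n$. Let $\C$ be a nonzero $q$-ary cyclic code of length $n$ and minimum distance $d$. Its defining set $D_\C$ consists of the integers $j$ with $c(\alpha^j)=0$ for all $c(x)\in\C$.

Sequences are indexed by $\Z$, and $T$ is the shift $(Ts)_j=s_{j+1}$. A sequence over $K$ satisfies a linear recurrence if and only if it is periodic. Its \emph{linear complexity} $L(s)$ is the degree of its minimal polynomial, which is also the dimension of the span of its shifts. We use three standard facts.
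\begin{itemize}
\item[S1)] If $L=L(s)>0$, then $s$ does not have $L$ consecutive zeros, and $\det(s_{k+i+j})_{0\leq i,j<L}\neq0$ for all $k$.
\item[S2)] Termwise products satisfy $L(ss')\leq L(s)L(s')$. The sequence $(s_{b+jz})_j$ has complexity at most $L(s)$.
\item[S3)] The complexity of $(c(\alpha^j))_j$ is the weight of $c$~\cite{Blahut}.
\end{itemize}

\begin{definition}[Window]
Let $E\subseteq\Z$. An open interval of integers $(j_0,j_1)$ is an \emph{$E$-window} of $s$ if $s_j=0$ for all $j\in(j_0,j_1)\setminus E$. Its length is $\mu=j_1-j_0$.
\end{definition}

\begin{definition}[Constants of a Pattern]
Let $B\subset\Z$ be finite.
\begin{enumerate}
\item $\lambda_r(B)$ is the maximum of $\mu/L(s)$ over all $B$-windows of nonzero periodic sequences $s$ with $L(s)\leq r$.
\item For $E=B+p\Z\neq\Z$, $\kappa(B,p)$ is the supremum of $\mu/L(s)$ over all $E$-windows of periodic sequences $s$ whose support is not contained in $E$.
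\end{enumerate}
\end{definition}
Thus $L(s)\geq\mu/\kappa(B,p)$ is the best bound proportional to $\mu$ that holds for the periodic pattern. The constant $\lambda_r(B)$ involves only short windows, since by S1) a $B$-window has length at most $\max B-\min B+2L(s)$. If $B$ contains $g$ consecutive integers, the constant sequence shows that $\lambda_r(B)\geq g+1$ for $r\geq1$.

For $t\geq1$, let $s^{(t)}_{tj}=s_j$, and let $s^{(t)}$ vanish outside $t\Z$. Then $L(s^{(t)})\leq tL(s)$.

\begin{lemma}[Stretching]\label{lem:stretch}
Let $E=B+p\Z$.
\begin{enumerate}
\item If $\gcd(t,p)=1$, then $\kappa(tB+b,p)=\kappa(B,p)$.
\item Let $\kappa_0$ and $C$ be constants. Suppose that $pm\leq\kappa_0L(s)+C$ whenever $m\geq1$ and $s$ is periodic, is not supported in $E$ and vanishes on $[-p,pm)\setminus E$. Then $\kappa(B,p)\leq\kappa_0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Translations do not change $\kappa$. An $E$-window of $s$ of length $\mu$ gives a $(tB+p\Z)$-window of $s^{(t)}$ of length $t\mu$, and the condition on the support is preserved. Hence $\kappa(tB,p)\geq\kappa(B,p)$, and an inverse of $t$ modulo $p$ gives equality.

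For 2), let $t\equiv1\bmod p$ be large. After a shift by a multiple of $p$, the hypothesis applies to $s^{(t)}$ with $pm\geq t\mu-3p$. Divide by $t$ and let $t\to\infty$.
\end{IEEEproof}

\subsection{Earlier Bounds on the Minimum Distance}
\begin{theorem}[Locator Bound, \cite{ZWB,ZB}]\label{thm:loc}
Let $a$ be a nonzero sequence of period $p$ with $L(a)=u$, and let $\gcd(n,pz)=1$. If $a_jc(\alpha^{b+jz})=0$ for all $c\in\C$ and all $j\in(j_0,j_1)$, then $d\geq(j_1-j_0)/u$.
\end{theorem}
In \cite{ZWB}, $a$ is the periodic extension of the coefficients of $h(x)/f(x)$, with $u=\deg f$ and $v=\deg h<u$. The $u-v-1$ terms before $a_0$ vanish. Therefore vanishing for $0\leq j\leq\mu-2$ gives $d\geq(\mu-1-v)/u+1$, which is \cite[Theorem~2]{ZWB}. Each of the two refinements in \cite{ZWGB} is at most the sum of two locator bounds.

By Chebotarev's theorem~\cite{SL}, all minors of the complex Fourier matrix of prime order $p$ are nonzero. So in all but finitely many characteristics, a locator of period $p$ that vanishes on $B\subsetneq\Z_p$ has $u\geq|B|+1$. We call $|B|+1$ the \emph{generic constant}.

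The \emph{Roos bound}~\cite{Roos} assumes $M+M'\subseteq D_\C$. Here $M'$ is a progression with $\nu$ terms, $M$ lies in a progression with fewer than $|M|+\nu$ terms, and both steps are co-prime to $n$. It gives $d\geq|M|+\nu$ and contains the BCH and HT bounds.

For $\mathcal Z\subsetneq\Z_n$, let $w(\mathcal Z)$ be the largest $w$ for which there are $x_1,\dots,x_w,z_1,\dots,z_w$ with
\begin{equation}\label{eq:triangle}
x_i+z_j\in\mathcal Z\quad(i<j),\qquad x_i+z_i\notin\mathcal Z.
\end{equation}
The \emph{shift bound}~\cite{vLW} is the minimum of $w(\mathcal Z)$ over all proper unions of cyclotomic cosets $\mathcal Z\supseteq D_\C$. The bounds in \cite{BS,PS,QFF} are lower estimates for this minimum.

\subsection{Heights of Subspaces}
For $\eta\in K\cup\{\infty\}$, let $v_\eta$ be the order of vanishing at $\eta$ on $K(y)$, and let $\cO_\eta$ be its valuation ring. For a vector, $v_\eta$ is the minimum over the entries. A nonzero element of $K(y)$ satisfies $\sum_\eta v_\eta=0$.

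Let $W\subseteq K(y)^k$ be a subspace and $\Delta$ the vector of maximal minors of a basis. The \emph{height} of $W$ is $\hgt W=-\sum_\eta v_\eta(\Delta)\geq0$. It equals the least sum of the degrees of a polynomial basis, and $\hgt W=\hgt W^\perp$~\cite{Forney}. The first property gives $\hgt(W+W')\leq\hgt W+\hgt W'$, and then the second gives
\begin{equation}\label{eq:cap}
\hgt(W\cap W')\leq\hgt W+\hgt W'.
\end{equation}

\section{Periodic Zeros Represented by a Recurrence over Rational Functions}\label{sec:main}
Throughout this section, $\emptyset\neq B\subseteq\{0,\dots,N-1\}$ and
\begin{equation*}
\ell=p-N\geq2,\quad E=B+p\Z,\quad\lambda=\lambda_{\lfloor\ell/2\rfloor}(B)\geq2.
\end{equation*}
Note that $E\cap[-\ell,p)=B$.

We attach a rational function to each residue class and consider the shortest recurrence that these functions satisfy on the $\ell$ classes of consecutive zeros. A count of poles shows that a recurrence of large order or large degree forces large linear complexity. A count of zeros shows that order and degree cannot both be small. The second count rests on the following Newton polygon argument.

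\begin{lemma}[Growth at One Place]\label{lem:local}
Let $v=v_\eta$. Let $Q\in K(y)[X]$ have degree at most $\ell/2$, leading coefficient $q^*$ and $v(Q)=0$. Let $Y$ be a sequence over $K(y)$ that vanishes for all sufficiently negative indices. Suppose that $Q(T)Y$ is integral at $\eta$, and that $Y_k$ is integral for all $k<k_1$ with $k\notin B$. Then
\begin{equation*}
v(Y_{k_1})\geq-\lambda\,v(q^*).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Extend $v$ to a splitting field of $Q$ and complete it. The residue field is still $K$. For $\sigma>0$, let $n_\sigma$ be the number of roots $\beta$ with $v(\beta)=-\sigma$, counted with multiplicity. Let $P=\prod(1-X/\beta)$, taken over all roots of negative valuation. By Gauss's lemma, $Q=UP$, where $U$ is integral with a unit as leading coefficient, and
\begin{equation*}
v(q^*)=\sum_\sigma\sigma n_\sigma .
\end{equation*}
Induction on the index shows that $W=P(T)Y$ is integral. The coefficients of $1-P$ have positive valuation. So $V=\sum_{i\geq0}(1-P(T))^iW$ converges termwise to an integral sequence with $P(T)V=W$. The sequence $Z=Y-V$ satisfies $P(T)Z=0$, and $Z_k$ is integral for $k<k_1$, $k\notin B$.

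Write $Z=\sum_\sigma Z^\sigma$, where $Z^\sigma$ is annihilated by the factor of $P$ whose roots have valuation $-\sigma$. Discard the components that vanish. If $\theta$ is one of these roots, then $(\theta^{-k}Z^\sigma_k)_k$ satisfies a monic integral recurrence of order $n_\sigma$ whose constant term is a unit. Hence $Z_k^\sigma=\gamma\theta^kz_k$, where $z$ is integral and its reduction $\bar z^\sigma$ is a nonzero periodic sequence with $L(\bar z^\sigma)\leq n_\sigma$. With $\phi_\sigma(x)=-v(\gamma)+\sigma x$, we have
\begin{equation*}
-v(Z_k^\sigma)\leq\phi_\sigma(k),\quad\text{with equality iff }\bar z^\sigma_k\neq0.
\end{equation*}

Let $J_\sigma$ be the set of real $x<k_1$ at which $\phi_\sigma(x)$ is positive and strictly larger than all other $\phi_\tau(x)$. If it is nonempty, it is a bounded open interval $(x_0,x_1)$. For an integer $k\in J_\sigma\setminus B$, integrality of $Z_k$ forces $\bar z_k^\sigma=0$. So $(\lfloor x_0\rfloor,\lceil x_1\rceil)$ is a $B$-window of $\bar z^\sigma$, and $|J_\sigma|\leq\lambda n_\sigma$.

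The function $F=\max(0,\max_\sigma\phi_\sigma)$ is continuous and piecewise linear, and it vanishes for very negative $x$. Its slope is $\sigma$ on $J_\sigma$ and zero almost everywhere else to the left of $k_1$. Therefore
\begin{equation*}
-v(Y_{k_1})\leq F(k_1)=\sum_\sigma\sigma|J_\sigma|\leq\lambda\,v(q^*).
\end{equation*}
\end{IEEEproof}

Now fix $m\geq1$ and a periodic sequence $s$ that is not supported in $E$ and vanishes on $[-p,pm)\setminus E$. For $k\in\Z$, define
\begin{equation*}
\psi_k=\sum_{i\geq0}s_{k+pi}\,y^i\in K(y).
\end{equation*}
Since $s$ is periodic, every $\psi_k$ is regular at $0$ and at $\infty$. Moreover,
\begin{align}
\psi_k&=s_k+y\,\psi_{k+p}&&\text{for all }k,\label{eq:rel}\\
v_0(\psi_k)&\geq m&&\text{for }k\in[-\ell,p)\setminus B.\label{eq:small}
\end{align}
Let $\rho\geq0$ be the least integer for which some nonzero $Q=\sum_{i=0}^\rho q_iX^i\in K(y)[X]$ satisfies
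\begin{equation}\label{eq:rec}
(Q(T)\psi)_k=0,\qquad-\ell\leq k\leq-\rho-1.
\end{equation}
These are $\ell-\rho$ equations in $\rho+1$ unknowns, so $\rho\leq\lceil\ell/2\rceil$ and
\begin{equation*}
\nu=\ell-2\rho+1\geq0.
\end{equation*}
Scale $Q$ so that the $q_i$ are polynomials without a common factor, and let $\delta=\max_i\deg q_i$. For $\eta\in K^*$, let $e_\eta\geq0$ be the largest pole order at $\eta$ among the terms of $Q(T)\psi$. Put $e=\sum_\eta e_\eta$.

\begin{lemma}[Counting Poles]\label{lem:poles}
We have $L(s)\geq\rho m+\nu(\delta+e)$.
\end{lemma}
\begin{IEEEproof}
Consider the Hankel matrix
\begin{equation*}
H=(\psi_{-\ell+i+j}),\qquad0\leq i<\rho,\quad0\leq j\leq\ell-\rho,
\end{equation*}
and let $\Delta$ be its vector of $\rho\times\rho$ minors (with $\Delta=1$ if $\rho=0$). By the minimality of $\rho$, the rank of $H$ is $\rho$. By \eqref{eq:rec}, its kernel has the basis $Q,XQ,\dots,X^{\nu-1}Q$. These vectors stay independent when $y$ is specialized to any point of $K$, and so do their coefficients of $y^\delta$. The kernel therefore has height $\nu\delta$, and the row space has the same height. Since $v_0(\Delta)\geq\rho m$ and $v_\infty(\Delta)\geq0$,
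\begin{equation}\label{eq:ht}
\rho m+\nu\delta\leq-\sum_{\eta\in K^*}v_\eta(\Delta).
\end{equation}

For $\eta\in K^*$, let $\bar\psi$ be the sequence $\psi$ modulo $\cO_\eta$. Let $M_\eta$ be the $\cO_\eta$-module generated by all its shifts. The minimal polynomial $\chi(T)$ of $s$ annihilates $\bar\psi$, and by \eqref{eq:rel} so does $1-yT^p$. The ring
\begin{equation*}
K[y,T^{\pm1}]/(\chi(T),1-yT^p)\cong K[T]/(\chi)
\end{equation*}
has dimension $L(s)$ and is the direct sum of its localizations at the points $y=\eta$. As $M_\eta$ is a quotient of the localization at $\eta$, the lengths satisfy $\sum_\eta\len M_\eta\leq L(s)$. By \eqref{eq:ht}, it suffices to prove
\begin{equation}\label{eq:loc}
-v_\eta(\Delta)\leq\len M_\eta-\nu e_\eta .
\end{equation}

Write $M=M_\eta$, $\epsilon=e_\eta$, $\pi=y-\eta$ and $QM=Q(T)M$. We first show that
\begin{equation}\label{eq:QM}
\len QM\geq(\ell-\rho+1)\epsilon.
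\end{equation}
Let $\epsilon>0$. Then $\pi^{\epsilon-1}Q(T)\bar\psi$ is a nonzero periodic sequence over $\pi^{-1}\cO_\eta/\cO_\eta\cong K$. By \eqref{eq:rec}, it has $\ell-\rho$ consecutive zeros. So S1) gives $\len\pi^{\epsilon-1}QM\geq\ell-\rho+1$. Each quotient $\pi^iQM/\pi^{i+1}QM$ with $0\leq i<\epsilon$ maps onto $\pi^{\epsilon-1}QM$, which proves \eqref{eq:QM}.

The module $\pi^\epsilon M$ lies in the kernel of $Q(T)$ on $M$. Hence $\len\pi^\epsilon M\leq\len M-\len QM$.

Let $\Gamma\subset(K(y)/\cO_\eta)^\rho$ be generated by the columns of $H$. It is contained in the image of $M$ under restriction to $\rho$ consecutive indices. The kernel of $\pi^\epsilon$ on $(K(y)/\cO_\eta)^\rho$ has length $\rho\epsilon$, so
\begin{equation*}
\len\Gamma\leq\rho\epsilon+\len\pi^\epsilon M\leq\len M-\nu\epsilon.
\end{equation*}
Finally, the columns of $H$ lie in a lattice that contains $\cO_\eta^\rho$ with quotient $\Gamma$. Thus $-v_\eta(\Delta)\leq\len\Gamma$, and \eqref{eq:loc} follows.
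\end{IEEEproof}

\begin{lemma}[Counting Zeros]\label{lem:zeros}
If $\rho\leq\ell/2$, then $m\leq\lambda\delta+e$.
\end{lemma}
\begin{IEEEproof}
Write $Q=X^{i_0}\tilde Q$ with $\tilde Q(0)\neq0$. Let $r$ be the degree of $\tilde Q$ and $q^*$ its leading coefficient. By \eqref{eq:rec}, $\psi$ obeys the recurrence $\tilde Q$ on an interval $I\subseteq[-\ell,-1]$ with $\ell-\rho+r>r$ elements. Let $k_0=\min I$, and let $Z$ be the sequence with $\tilde Q(T)Z=0$ that agrees with $\psi$ on $I$.

Suppose that $Z_k=\psi_k$ for all $k\in[k_0,p)\setminus B$. Then \eqref{eq:rel} gives $Z_k=yZ_{k+p}$ for $k\in I$, and hence for all $k$. The polynomial $1-yX^p$ is irreducible over $K(y)$ and has degree $p>r$. So it is co-prime to $\tilde Q$, and $Z=0$. Then $\psi_k=0$ for all $k\in[0,p)\setminus B$, and $s$ is supported in $E$. This contradicts the choice of $s$.

Hence there is a least $k_1\in[k_0,p)\setminus B$ with
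\begin{equation*}
\xi=\psi_{k_1}-Z_{k_1}\neq0.
\end{equation*}
We apply Lemma~\ref{lem:local} at every place. In each case we set $Y_k=0$ for $k<k_0$. The terms $(\tilde Q(T)Y)_k$ with $k<k_0$ then involve only zeros and values of $Y$ on $I$. These values will be integral, so only the terms with $k\geq k_0$ need to be checked.

For $\eta\in K^*$, take $Y_k=(y-\eta)^{e_\eta}(\psi_k-Z_k)$. The terms to be checked are integral by the definition of $e_\eta$, and we get
\begin{equation*}
v_\eta(\xi)\geq-e_\eta-\lambda v_\eta(q^*).
\end{equation*}
At $\infty$, take $Y_k=\psi_k-Z_k$ and the polynomial $y^{-\delta}\tilde Q$. Since $\psi$ is regular there,
\begin{equation*}
v_\infty(\xi)\geq-\lambda(\delta-\deg q^*).
\end{equation*}
At $0$, take $Y_k=y^{-m}Z_k$. The terms to be checked vanish. By \eqref{eq:small} and the choice of $k_1$, $Y_k$ is integral for $k<k_1$, $k\notin B$. The lemma bounds $v_0(Z_{k_1})$, and with \eqref{eq:small} for $k_1$ we get
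\begin{equation*}
v_0(\xi)\geq m-\lambda v_0(q^*).
\end{equation*}
Summing over all places gives $0\geq m-e-\lambda\delta$.
\end{IEEEproof}

\begin{theorem}[Reduction to One Period]\label{thm:kappa}
Let $\emptyset\neq B\subseteq\{0,\dots,N-1\}$, $\ell=p-N\geq2$ and $\lambda=\lambda_{\lfloor\ell/2\rfloor}(B)$. Then
\begin{equation}\label{eq:main}
\lambda\leq\kappa(B,p)\leq\frac{p\,\lambda}{\lambda+\ell-1}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
By S1), a nonzero sequence with $L(s)\leq\ell/2$ is not supported in $E$. Every $B$-window is an $E$-window, so the first inequality follows.

For the second, by Lemma~\ref{lem:stretch} it suffices to show that $L(s)\geq m(1+(\ell-1)/\lambda)$ in the setting above. We use Lemmas~\ref{lem:poles} and~\ref{lem:zeros} and $\lambda\geq2$.

If $\rho=(\ell+1)/2$, then $L(s)\geq m(1+(\ell-1)/2)$. If $\rho=0$, then $\delta=0$, so $e\geq m$ and $L(s)\geq(\ell+1)m$. If $1\leq\rho\leq\ell/2$, then $\delta+e\geq m/\lambda$ and
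\begin{equation*}
\frac{L(s)}{m}\geq\rho+\frac{\ell-2\rho+1}{\lambda}\geq1+\frac{\ell-1}{\lambda}.
\end{equation*}
\end{IEEEproof}

This yields the main theorem. Unlike in Theorem~\ref{thm:loc}, the locator may leave the gaps in $E$ uncancelled.

\begin{theorem}[Minimum Distance]\label{thm:dist}
Let $B$, $\ell$ and $\lambda$ be as in Theorem~\ref{thm:kappa}, let $E=B+p\Z$ and let $\gcd(n,pz)=1$. Let $a$ be a sequence of period $p$ that is not supported in $E$, with $L(a)=u$. Suppose that $a_jc(\alpha^{b+jz})=0$ for all $c\in\C$ and all $j\in(j_0,j_1)\setminus E$. Then, with $\mu=j_1-j_0$,
\begin{equation}\label{eq:dist}
d\geq\frac{\mu}{u\,\kappa(B,p)}\geq\frac{\mu}{up}\Big(1+\frac{\ell-1}{\lambda}\Big).
\end{equation}
The first inequality holds for every $B$ with $E\neq\Z$.
\end{theorem}
\begin{IEEEproof}
Let $c\in\C$ have weight $d$, and put $s_j=a_jc(\alpha^{b+jz})$. Then $L(s)\leq ud$ by S2) and S3), and $(j_0,j_1)$ is an $E$-window of $s$. Choose $k\notin E$ with $a_k\neq0$. As $j$ runs through $k+p\Z$, the element $\alpha^{b+jz}$ runs through all $n$th roots of unity. So $s$ is not supported in $E$. Now apply the definition of $\kappa$ and Theorem~\ref{thm:kappa}.
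\end{IEEEproof}

For $B=\emptyset$, S1) gives $\kappa=1$, and we recover Theorem~\ref{thm:loc}. For the constant sequence $a$ and $z=1$, we obtain \eqref{eq:intro}.

The next lemma turns sequences into codes. It shows when $\mu/\lambda$ is also a limit for the Hamming distance.

\begin{lemma}[Codes of Small Distance]\label{lem:codes}
Let $s\neq0$ have a period $P$ co-prime to $pq$ and a $B$-window of length $\lambda'L(s)$. For arbitrarily large $\mu=j_1-j_0$, there is a cyclic code over a finite extension of $\Fq$ with $\gcd(n,p)=1$, $(j_0,j_1)\setminus E\subseteq D_\C$ and $d\leq\mu/\lambda'$. If $s$ is constant, the code can be taken over $\Fq$.
\end{lemma}
\begin{IEEEproof}
Let $t\equiv1\bmod pq$, and let $n$ be a multiple of $tP$ co-prime to $pq$. Then $s^{(t)}$ has an $E$-window of length $\mu=t\lambda'L(s)$. By Fourier inversion and S3), $s^{(t)}_j=c(\alpha^j)$ for a word $c$ of weight at most $tL(s)$. Take the cyclic code generated by $c$. For constant $s$, the word $c$ is a multiple of $\sum_{i<t}x^{in/t}$.
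\end{IEEEproof}

\section{On the Distance for Some Classes of Patterns}\label{sec:classes}
\subsection{Clustered Gaps}
For $k<k'$ in $B$, divide $k'-k$ by the largest difference between neighboring elements of $B\cap[k,k']$. Let $\gamma(B)$ be the maximum of these quotients, with $\gamma(B)=0$ if $|B|=1$.

\begin{lemma}[Explicit Estimate]\label{lem:gamma}
We have $\lambda_r(B)\leq\gamma(B)+2$.
\end{lemma}
\begin{IEEEproof}
By S1), consecutive nonzero terms of $s$ are at most $L(s)$ apart. So a window without a nonzero term has length at most $L(s)$. Otherwise, let $k\leq k'$ be the first and last nonzero positions in a $B$-window. Then $k'-k\leq\gamma(B)L(s)$ and $\mu\leq k'-k+2L(s)$.
\end{IEEEproof}

\begin{example}[Cantor Patterns]\label{ex:cantor}
Let $B_0=\{0,1,2,3\}$ and $B_{i+1}=B_i\cup(B_i+2\cdot3^{i+1})$. The set $B_i$ has $2^{i+2}$ elements and diameter $3^{i+1}$. The two copies of $B_i$ in $B_{i+1}$ are at distance $3^{i+1}$, so $\gamma(B_i)=3$ by induction. The constant sequence shows that $\lambda=5$. With $N=3^{i+1}+1$ we obtain
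\begin{equation*}
d\geq\frac{\mu}{5}\Big(1-\frac{N-4}{p}\Big).
\end{equation*}
By Lemma~\ref{lem:codes}, there are codes over $\Fq$ with $d\leq\mu/5$.

For $i=3$ and $p=1009$, the new bound is $d\geq0.184\mu$. No valid bound exceeds $0.2\mu$, and the generic constant gives only $\mu/33$.
\end{example}

\subsection{Few Gaps}
For prime periods and few gaps, the long run of zeros need not be assumed.

\begin{corollary}[Arbitrary Positions]
Let $\omega\geq4$ be an integer, let $|B|=g\geq2$ and let $p>\omega^{g-1}$ be prime. Then an affine image $B'$ of $B$ modulo $p$ lies in $\{0,\dots,N-1\}$ with $N-1<2p/\omega$. Its constant $\lambda$ satisfies
\begin{equation*}
\lambda\leq\kappa(B,p)\leq\frac{\lambda}{1-2/\omega}.
\end{equation*}
\end{corollary}
\begin{IEEEproof}
We may assume $0\in B$. By Dirichlet's approximation theorem, there is $1\leq t\leq\omega^{g-1}$ such that $tk/p$ is at distance less than $1/\omega$ from $\Z$ for all $k\in B$. Let $B'$ be a translate of $tB$. Then $\ell\geq2$ and $\lambda+\ell-1\geq\ell+1>p(1-2/\omega)$. Apply Lemma~\ref{lem:stretch} and Theorem~\ref{thm:kappa}.
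\end{IEEEproof}

\subsection{Random Gaps}
Fix $K$, and let $B$ be a uniformly random subset of $\{0,\dots,N-1\}$. We use a theorem of R\'onyai, Babai and Ganapathy~\cite{RBG}: over any field, $k$ polynomials of degree at most $D$ in $\sigma$ variables have at most $\binom{kD+\sigma}{\sigma}\leq(kD+1)^\sigma$ zero patterns.

\begin{lemma}[Typical Constant]\label{lem:random}
With probability tending to one as $N\to\infty$, we have $\lambda_r(B)\leq33\log_2N$ for all $r$.
\end{lemma}
\begin{IEEEproof}
Let $N$ be large and $t=\lceil8\log_2N\rceil$, so that $4t\leq33\log_2N$. Suppose that $s$ has complexity $L>0$ and a $B$-window of length at least $4tL$. The window contains $2t-1$ adjacent blocks of $2L$ positions. By S1), any $L$ consecutive positions in it contain a nonzero term, whose index lies in $[0,N)$. Hence $L\leq N/2$, $2tL\leq2N$, and the blocks lie in $(-N,2N)$.

Choose a block with the least number $\sigma\geq2$ of nonzero terms. It is the first or the last of $t$ adjacent blocks. The support $\Sigma$ of $s$ in these $t$ blocks has at least $\sigma t$ elements and is contained in $B$.

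We count the possible sets $\Sigma$ for a given $\sigma$. There are at most $6N^2$ choices for $L$, the chosen block and the direction. There are at most $N^\sigma$ choices for the support in that block. Regard its $\sigma$ nonzero values as variables. By S1) and Cramer's rule, the coefficients of the recurrence in the chosen direction are polynomials of degree at most $L$, divided by a nonzero Hankel determinant $\Delta$. So for $0\leq j<2tL$, the $j$th term is $\Delta^{-j}$ times a polynomial of degree at most $jL+1\leq N^2$.

By \cite{RBG}, the number of sets $\Sigma$ is therefore at most
\begin{equation*}
6N^2\,N^\sigma\,(2N^3+1)^\sigma\leq N^{7\sigma}.
\end{equation*}
Each is contained in $B$ with probability at most $2^{-\sigma t}\leq N^{-8\sigma}$. Finally, $\sum_{\sigma\geq2}N^{-\sigma}\to0$.
\end{IEEEproof}

\begin{theorem}[Almost All Patterns]\label{thm:random}
With probability tending to one as $N\to\infty$, the following holds for every prime $p\geq2N$. Write $E=B+p\Z$, $S=(j_0,j_1)\setminus E$ and $\mu=j_1-j_0$.
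\begin{enumerate}
\item If $\gcd(n,p)=1$ and $S\subseteq D_\C$, then $d\geq\mu/(66\log_2N)$.
\item For arbitrarily large $\mu$, there is such a code over $\Fq$ with $d\leq2\mu/\log_2N$.
\item The locator and Roos bounds, applied to $S$ along progressions of integers (without reduction modulo $n$), give at most $O(\mu\log N/N)+O_p(1)$.
\item If $n\geq2\mu+4p$, $n\mid q-1$ and $D_\C=S+n\Z$, then the shift bound is at most $O(\mu\log^3N/N)+O_p(1)$.
\end{enumerate}
Here $O_p(1)$ depends only on $p$, and the other implied constants are absolute.
\end{theorem}
\begin{IEEEproof}
With probability tending to one, Lemma~\ref{lem:random} holds for $B$ and for $B^c=[0,N)\setminus B$. Also $|B|\geq N/3$, and $B$ contains at least $\frac12\log_2N$ consecutive integers. Since $\ell\geq p/2$, Theorem~\ref{thm:dist} gives 1). Lemma~\ref{lem:codes} gives 2).

For 3), consider a locator $a$ of any period, with complexity $u$, offset $b$ and step $z$. Let $w$ be the number of indices $j$ in its interval with $b+jz\in(j_0,j_1)$. By S1), its bound is at most $w/u+2$. This is small enough if $p\mid z$, because then $w\leq\mu/p+1$. It is also small enough if $w<pu$.

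Otherwise, S1) and S2) show that $a_j=0$ for \emph{all} $j$ with $b+jz\in E$. Choose $z'$ co-prime to the period of $a$ with $zz'\equiv1\bmod p$. The sequence $(a_{z'(k-b)})_k$ is nonzero, has complexity at most $u$ and vanishes on $B$. So $(-1,N)$ is a $B^c$-window of it, and $u\geq N/(33\log_2N)$. As $w\leq\mu$, the claim for locators follows.

In the Roos bound, $M+M'\subseteq S$ forces $\nu\leq\mu/p+p$. If the step of $M$ is a multiple of $p$, then $|M|\leq\mu/p+1$. Otherwise, $M$ misses $|B|$ out of every $p$ consecutive terms of its progression, so $|M|\leq p(\nu/|B|+1)$. Thus $|M|+\nu=O(\mu/N)+O_p(1)$.

For 4), let $k=\lceil3\log_2N\rceil$ and $r=k^3$. We claim that, with probability tending to one, $B^c$ contains no sumset $X+X'$ with $|X|=|X'|=r$. Given such sets, fix $X_0\subseteq X$ of size $k$. Choose $X_0'\subseteq X'$ of size $k$ greedily, so that the $k^2$ sums are distinct; each step excludes fewer than $k^3$ values. Up to opposite translations, there are at most $N^{2k}$ pairs $(X_0,X_0')$. Each has its sumset in $B^c$ with probability $2^{-k^2}\leq N^{-3k}$. This proves the claim.

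Enlarge the interval so that $j_0\equiv j_1\equiv\lfloor N/2\rfloor\bmod p$. Its new length is $\mu'\leq\mu+2p$. The set $\mathcal Z=(j_0,j_1)\setminus E$ is admissible in the shift bound. Given \eqref{eq:triangle}, choose integer representatives such that $x_i+z_w\in\mathcal Z$ for $i<w$ and $x_1+z_j\in\mathcal Z$ for $j>1$. Since $n\geq2\mu'$ and
\begin{equation*}
x_i+z_j=(x_i+z_w)+(x_1+z_j)-(x_1+z_w),
\end{equation*}
the relations \eqref{eq:triangle} hold over $\Z$. The $x_i$ with $i<w$ lie in an interval of length $\mu'$.

The indices with $x_i+z_i\in E$ have distinct $x_i$ modulo $p$, so there are at most $p$ of them. Along the indices with $x_i+z_i\geq j_1$, the $x_i$ increase strictly and the $z_i$ decrease strictly. Suppose that $2r$ of these $x_i$ lie in an interval of length $N/3$. For $i$ among the first $r$ and $j$ among the last $r$ of them,
\begin{equation*}
j_1>x_i+z_j\geq j_1-(x_j-x_i)\geq j_1-N/3.
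\end{equation*}
These sums avoid $E$, so a translate of them is a sumset in $B^c$ of the kind just excluded. The indices with $x_i+z_i\leq j_0$ are treated symmetrically. Hence $w\leq p+2+4r(3\mu'/N+1)$.
\end{IEEEproof}

\section{Optimality of the Constants}\label{sec:opt}
By Theorem~\ref{thm:kappa}, $\kappa(B,p)$ equals $\lambda$ up to a factor $1+O(1/p)$ for fixed $B$. The first example shows that this error term cannot be removed.

\begin{example}[No Exact Identity]\label{ex:noexact}
Take $B=\{0,1,2,3,6,7,8,9\}$ from Example~\ref{ex:cantor}, so $\lambda=5$. Let $p\equiv5\bmod6$ and $p\geq17$. Let $s_j=1$ for $j\equiv0\bmod(p+1)$, let $s_j=-1$ for $j\equiv6\bmod(p+1)$, and let $s_j=0$ otherwise.

This sequence is annihilated by $1+T^6+\dots+T^{p-5}$. It has the $E$-window $(5-p,\,4p+4)$, and it is nonzero at $4p+4\notin E$. Together with Theorem~\ref{thm:kappa}, this gives
\begin{equation*}
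5+\frac{24}{p-5}\leq\kappa(B,p)\leq5+\frac{30}{p-6}.
\end{equation*}
\end{example}

The second example shows that the upper bound in \eqref{eq:main} is asymptotically attained even when $p/\ell$ is large.

\begin{example}[The Factor $p/\ell$]
Let $h\geq2$, $w>g\geq1$, $p=hw+1$ and
\begin{equation*}
B=\{0,\dots,g-1\}+\{0,w,\dots,(h-1)w\}.
\end{equation*}
Then $\ell=w+1-g$, which is also the distance between neighboring blocks of $B$. In a $B$-window, a sequence of complexity at most $\ell/2$ can therefore be nonzero in only one block. Hence $\lambda=g+1$, and \eqref{eq:main} gives $\kappa\leq h(g+1)$. On the other hand, $hB$ consists of $hg$ consecutive residues modulo $p$. So $\kappa\geq hg+1$ by Lemma~\ref{lem:stretch}. The ratio of the two estimates tends to one as $g\to\infty$.
\end{example}

The last result needs no run of zeros and no restriction on the number of gaps. Its proof passes from subspaces to sumsets by means of a valuation. This device is known from linear analogues of addition theorems; see Bachoc, Serra and Z\'emor~\cite{BSZ}.

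\begin{theorem}[Optimality of the Generic Constant]\label{thm:vosper}
Let $p$ be prime and $B\subseteq\{0,\dots,p-1\}$ with $0<g=|B|<p$. If $B$ is an arithmetic progression modulo $p$, then $\kappa(B,p)=g+1$. Otherwise,
\begin{equation*}
\kappa(B,p)\leq g+1-\frac1g.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Let $s$ and $m$ be as in Lemma~\ref{lem:stretch}, and let $L=L(s)$. Write $\sum_{j\geq0}s_jx^j=\Omega/\Lambda$ with $\deg\Omega<\deg\Lambda=L$. View $K(x)$ as a vector space over $K(y)$, where $y=x^p$, with basis $1,x,\dots,x^{p-1}$. Factor $\Lambda=\Lambda_0(y)\Lambda_1(x)$, where $\Lambda_0$ is the greatest common divisor of the coordinates of $\Lambda$, and put $c=\deg\Lambda_0$.

Let $U$ be spanned by $\Omega$ and the $x^i\Lambda_1$ with $i\in B$. Since $s$ is not supported in $E$, we have $\dim U=g+1$. Modulo $y^m$, the polynomial $\Omega$ is a $K[y]$-combination of the $x^i\Lambda_1$. So for $0\leq k<p$, all maximal minors of the corresponding basis of $x^kU$ are divisible by $y^m$. Estimating their degrees gives
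\begin{equation}\label{eq:U}
0\leq\hgt(x^kU)\leq(g+1)(L/p+2)-gc-m.
\end{equation}
As $x^p$ is a scalar, this holds for all $k\in\Z$. By Lemma~\ref{lem:stretch}, $\kappa\leq g+1$. A progression is an affine image of $\{0,\dots,g-1\}$, for which the constant sequence gives equality.

Now suppose that $B$ is not a progression. Consider
\begin{equation*}
W=\bigcap_{i\in B}x^{-i}U,
\end{equation*}
which contains $\Lambda_1$. The orders at $x=0$ of the nonzero elements of a $k$-dimensional subspace fill exactly $k$ classes modulo $p$. To see this, reduce the elements that are regular at $0$ modulo $x^p$; they form a $k$-dimensional space over $K$.

If $\dim W\geq2$, then $W$ has two classes of orders $t\neq t'$. The $g+1$ classes of $U$ then contain $(B+t)\cup(B+t')$. This forces $B$ to be a progression with difference $t-t'$, a contradiction.

Hence $W$ is spanned by $\Lambda_1$, and $\hgt W\geq L/p-c-1$. By \eqref{eq:cap} and \eqref{eq:U},
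\begin{equation*}
L/p-c-1\leq g\big((g+1)(L/p+2)-gc-m\big).
\end{equation*}
Since $c\geq0$, we obtain $pm\leq(g+1-1/g)L+O_p(1)$. Lemma~\ref{lem:stretch} completes the proof.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
For a periodic pattern with a long run of zeros, the optimal bound on the linear complexity is governed by a single period. The resulting bound on the minimum distance contains the rational-function bound. For almost all patterns with gaps in half a period, it is optimal up to a constant factor and exceeds the locator, Roos and shift bounds by a factor $N^{1-o(1)}$ as $\mu\to\infty$.

Three questions are not settled here. First, we do not know the order of $\kappa(B,p)$ for general patterns without a long run, such as a random subset of all residues. Second, the lower estimate $\kappa\geq\lambda$ has been transferred to the Hamming distance only when an extremal sequence has a period co-prime to $pq$. Third, in contrast to \cite{ZWB}, we give no efficient algorithm that decodes up to half of the new bound.

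\end{document}
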